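\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}
\hypersetup{hidelinks}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}

\title{A Direct Third Moment Approach to the Erd\H{o}s--Falconer Distance Problem over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(Q\) be a non-degenerate quadratic form on \(\F_q^{2m}\), with \(q\) odd. Zhang recently proved that, for each \(0<\alpha<\frac12\) and all large \(q\), any set of at least \(C_\alpha q^{m+\frac13}\) points determines more than \(1+\alpha(q-1)\) values of \(Q(x-y)\). We give a short proof of this theorem, with the explicit constant \(C_\alpha=1+(\frac12-\alpha)^{-1/3}\). We bound the third moment of the error term \(X\) in the distance counting function, and then sum the identity
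\[
(X-c)^2(X+2c)=X^3-3c^2X+2c^3,
\]
where \(c\) is the main term. The argument needs no linear programming, minimax theorem, reduction to the plane, or case distinction.
\end{abstract}

\section{Introduction}

The distance problems of Erd\H{o}s and Falconer both ask whether a large subset of \(\mathbb{R}^n\) must determine many distances, size being measured by cardinality in the first and by Hausdorff dimension in the second. Their study over finite fields began with Bourgain, Katz and Tao \cite{BKT2004} and Iosevich and Rudnev \cite{IR2007}.

Let \(q\) be an odd prime power, and let \(Q(x)=x^TAx\), where \(A\) is an invertible symmetric \(n\times n\) matrix over \(\F_q\). The distance set of \(E\subset\F_q^n\) is
\[
\Delta_Q(E)=\{Q(x-y):\ x,y\in E\},
\]
and one wants to know how many points force \(|\Delta_Q(E)|\gg q\). For the sum of squares, the exponent \(\frac{n+1}{2}\) suffices \cite{IR2007}, and it cannot be lowered when \(n\) is odd \cite{HIKR2011}. For even \(n=2m\) the conjectured exponent is \(m\). In the plane, the exponent \(\frac43\) was obtained in \cite{CEHIK2012,BHIPR2017}. Zhang \cite{Z26} reached \(m+\frac13\) for every \(m\) and every \(Q\), with any proportion \(\alpha<\frac12\) of the distances, by Delsarte's linear programming method.

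Several other routes to this exponent have since appeared. Ham and Tran \cite{HT26} treated two sets by a semidefinite version of Zhang's method, which also relies on the minimax theorem. Pham, Shen and Xue \cite{PSX26} reduced the even-dimensional problem to the plane; see also \cite{PSTX26}. From the planar theorem they recover the exponent \(m+\frac13\) with an unspecified proportion, and over prime fields they reach \(m+\frac14\). Pham and Xue \cite{PX26} showed, for fixed \(m\), that almost every point of \(E\) determines \((1-o(1))q\) distances when \(|E|/q^{m+\frac13}\to\infty\). This stronger conclusion rests on estimates for Hecke operators.

The purpose of this paper is to prove Zhang's theorem by a direct computation.

\begin{theorem}\label{mainthm}
Let \(q\) be an odd prime power, let \(m\ge1\) and \(C>0\), and let \(Q\) be a non-degenerate quadratic form on \(\F_q^{2m}\). If \(E\subset\F_q^{2m}\) and \(|E|\ge(1+C)q^{m+\frac13}\), then
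\[
|\Delta_Q(E)|\ge\left(1-\frac1{C^3}\right)\frac q2 .
\]
\end{theorem}

This contains \cite[Theorem~1.1]{Z26} in full, with constants that depend on \(\alpha\) alone.

\begin{corollary}\label{cor}
For \(0<\alpha<\frac12\), put \(C_\alpha=1+(\frac12-\alpha)^{-1/3}\) and \(q_\alpha=2(\frac12-\alpha)^{-1}\). Let \(q,m,Q\) be as above, with \(q\ge q_\alpha\). Then every \(E\subset\F_q^{2m}\) with \(|E|\ge C_\alpha q^{m+\frac13}\) satisfies
\[
|\Delta_Q(E)|>1+\alpha(q-1).
\]
\end{corollary}

Indeed, Theorem~\ref{mainthm} with \(C^{-3}=\frac12-\alpha\) gives \(|\Delta_Q(E)|\ge\alpha q+(\frac12-\alpha)\frac q2\ge\alpha q+1\).

The proof starts from the expansion of the distance counting function in Kloosterman sums, which goes back to \cite{IR2007}. Two further ingredients are due to Zhang, whose work is the closest to ours. One is an elementary bound for triple products of Kloosterman sums \cite[Lemma~2.3]{Z26}, which we reprove in a few lines. The other is the idea that a function with mean zero and small third moment cannot sit at a large negative minimum on much more than half of its domain \cite[Lemma~2.5]{Z26}.

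The simplification lies in how these are used. In \cite{Z26} they are applied to auxiliary vectors, obtained by inverting the Kloosterman matrix, and the minimax theorem turns the two resulting estimates into certificates for a linear program. We take the third moment of the counting function's own error term, whose coefficients are controlled by Parseval's identity. This removes the inversion, the minimax theorem and the linear program. We also absorb the isotropic frequencies into the main term, so that no estimate for the pairs at distance zero is needed and both types of quadratic form are treated at once. Finally, one polynomial identity replaces the moment inequalities. Even Delsarte positivity turns out to be unnecessary, so the same proof applies to two sets (Remark~\ref{rem}).

Section~\ref{pre} contains two character sum computations, and Section~\ref{main} contains the proof of the theorem.

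\section{Preliminaries}\label{pre}

Fix a nontrivial additive character \(\chi\) of \(\F_q\), and let \(\eta\) be the quadratic character. We use the classical evaluation of Gauss sums \cite[Chapter~5]{LN1997}: there is a number \(G\) with \(G^2=\eta(-1)q\) such that \(\sum_{x\in\F_q}\chi(bx^2)=\eta(b)G\) for all \(b\in\F_q^\times\).

\begin{lemma}\label{lem-gauss}
There is a sign \(\varepsilon\in\{\pm1\}\) such that, for all \(a\in\F_q^\times\) and \(v\in\F_q^{2m}\),
\[
\chi(-aQ(v))=\varepsilon q^{-m}\sum_{z\in\F_q^{2m}}\chi\left(\frac{Q(z)}a+2v^TAz\right).
\]
\end{lemma}

\begin{proof}
Diagonalize \(Q\), with coefficients \(b_1,\dots,b_{2m}\in\F_q^\times\). Then
\[
\sum_z\chi(Q(z)/a)=\eta(a)^{2m}\eta(b_1\cdots b_{2m})G^{2m}=\varepsilon q^m,
\]
where the sign \(\varepsilon\) does not depend on \(a\). Now replace \(z\) by \(z+av\), and use \(Q(z+av)/a=Q(z)/a+2v^TAz+aQ(v)\).
\end{proof}

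For \(s,t\in\F_q\), write
\[
K_s(t)=\sum_{a\in\F_q^\times}\chi\left(at+\frac sa\right).
\]
The substitution \(a\mapsto-a\) shows that this Kloosterman sum is real. By orthogonality, \(\sum_{t\in\F_q}K_s(t)=0\), and \(K_s(t)=-1\) when exactly one of \(s,t\) is zero. The next lemma is Zhang's cubic estimate, with the term \(t=0\) included.

\begin{lemma}\label{lem-cubic}
If \(s_1,s_2,s_3\in\F_q^\times\), then \(\left|\sum_{t\in\F_q}K_{s_1}(t)K_{s_2}(t)K_{s_3}(t)\right|\le2q^2\).
\end{lemma}

\begin{proof}
Expand the product and sum over \(t\). Only the triples \((a_1,a_2,a_3)\in(\F_q^\times)^3\) with \(a_1+a_2+a_3=0\) survive. Each is uniquely of the form \(\lambda^{-1}(1,r,-1-r)\) with \(\lambda\ne0\) and \(r\ne0,-1\). Hence the sum equals
\[
q\sum_{r\ne0,-1}\ \sum_{\lambda\ne0}\chi\left(\lambda\Bigl(s_1+\frac{s_2}r-\frac{s_3}{1+r}\Bigr)\right)=q\bigl(qN-(q-2)\bigr),
\]
where \(N\) counts the \(r\ne0,-1\) with \(s_1r(1+r)+s_2(1+r)-s_3r=0\). Since \(s_1\ne0\), we have \(0\le N\le2\), and the bound follows.
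\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{main}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let \(\mu(t)\) be the proportion of pairs \((x,y)\in E^2\) with \(Q(x-y)=t\). For \(z\in\F_q^{2m}\), put
\[
\widehat E(z)=\sum_{x\in E}\chi(2x^TAz),
\qquad
w(z)=\frac{\varepsilon\,|\widehat E(z)|^2}{q^m|E|^2}.
\]
Orthogonality and Lemma~\ref{lem-gauss} give
\begin{equation}\label{eq-count}
q\mu(t)=1+\frac1{|E|^2}\sum_{a\ne0}\sum_{x,y\in E}\chi\bigl(at-aQ(x-y)\bigr)=1+\sum_zw(z)K_{Q(z)}(t).
\end{equation}
Since \(2A\) is invertible, Parseval's identity reads \(\sum_z|\widehat E(z)|^2=q^{2m}|E|\). Thus
\begin{equation}\label{eq-mass}
\delta:=\sum_z|w(z)|\le\frac{q^{-1/3}}{1+C}.
\end{equation}

Define the main term and the error term by
\[
c=1-\sum_{Q(z)=0}w(z),
\qquad
X(t)=\sum_{Q(z)\ne0}w(z)K_{Q(z)}(t).
\]
Both are real. By \eqref{eq-mass}, we have \(c\ge1-\delta\ge\frac C{1+C}>0\), and so \(q\delta^3\le c^3/C^3\). Each \(K_s\) has sum zero, and Lemma~\ref{lem-cubic} applies to every term in the expansion of \(X^3\). Therefore
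\begin{equation}\label{eq-moments}
\sum_{t\in\F_q}X(t)=0,
\qquad
\sum_{t\in\F_q}X(t)^3\le2q^2\delta^3\le\frac{2qc^3}{C^3}.
\end{equation}

For \(t\ne0\) we have \(K_0(t)=-1\), so \eqref{eq-count} says that \(c+X(t)=q\mu(t)\ge0\). At \(t=0\) we have \(c+X(0)=1-\sum_zw(z)\ge1-\delta>0\). Hence \(X\ge-c\) on \(\F_q\). Equality holds at every \(t\notin\Delta_Q(E)\), because such a \(t\) is nonzero and has \(\mu(t)=0\). It follows that the function
\[
(X-c)^2(X+2c)=X^3-3c^2X+2c^3
\]
is nonnegative on \(\F_q\) and equals \(4c^3\) outside \(\Delta_Q(E)\). Summing it over \(\F_q\) and using \eqref{eq-moments}, we obtain
\[
4c^3\bigl(q-|\Delta_Q(E)|\bigr)\le\frac{2qc^3}{C^3}+2qc^3 .
\]
Division by \(4c^3\) gives \(|\Delta_Q(E)|\ge(1-C^{-3})\frac q2\).
\end{proof}

\begin{remark}\label{rem}
Let \(E,F\subset\F_q^{2m}\) satisfy \(\sqrt{|E||F|}\ge(1+C)q^{m+\frac13}\). Let \(\mu\) be the distribution of \(Q(x-y)\) on \(E\times F\), and put
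\[
w(z)=\frac{\varepsilon\operatorname{Re}\bigl(\widehat E(z)\overline{\widehat F(z)}\bigr)}{q^m|E||F|}.
\]
Taking real parts in the computation \eqref{eq-count} gives \(q\mu(t)=1+\sum_zw(z)K_{Q(z)}(t)\) again, and \eqref{eq-mass} follows from the Cauchy--Schwarz inequality and Parseval's identity. The rest of the proof is unchanged, and yields
\[
\bigl|\{0\}\cup\{Q(x-y):\ x\in E,\ y\in F\}\bigr|\ge\left(1-\frac1{C^3}\right)\frac q2 .
\]
This recovers the two-set exponent of Ham and Tran \cite{HT26}, with \(\sqrt{|E||F|}\) in place of \(\min\{|E|,|F|\}\).
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHIPR2017}
M. Bennett, D. Hart, A. Iosevich, J. Pakianathan and M. Rudnev, Group actions and geometric combinatorics in \(\F_q^d\), \emph{Forum Math.} 29 (2017), 91--110.

\bibitem{BKT2004}
J. Bourgain, N. Katz and T. Tao, A sum-product estimate in finite fields, and applications, \emph{Geom. Funct. Anal.} 14 (2004), 27--57.

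\bibitem{CEHIK2012}
J. Chapman, M. B. Erdo\u{g}an, D. Hart, A. Iosevich and D. Koh, Pinned distance sets, \(k\)-simplices, Wolff's exponent in finite fields and sum-product estimates, \emph{Math. Z.} 271 (2012), 63--93.

\bibitem{HT26}
L. Q. Ham and D. T. Tran, Erd\H{o}s--Falconer distance conjecture from an analytic perspective, arXiv:2607.05926, 2026.

\bibitem{HIKR2011}
D. Hart, A. Iosevich, D. Koh and M. Rudnev, Averages over hyperplanes, sum-product theory in vector spaces over finite fields and the Erd\H{o}s--Falconer distance conjecture, \emph{Trans. Amer. Math. Soc.} 363 (2011), 3255--3275.

\bibitem{IR2007}
A. Iosevich and M. Rudnev, Erd\H{o}s distance problem in vector spaces over finite fields, \emph{Trans. Amer. Math. Soc.} 359 (2007), 6127--6142.

\bibitem{LN1997}
R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{PSTX26}
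T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, Distance conjectures via incidence theorems, arXiv:2610.01795, 2026.

\bibitem{PSX26}
T. Pham, C.-Y. Shen and B. Xue, On Erd\H{o}s--Falconer distance problem in even dimensions, arXiv:2607.17324, 2026.

\bibitem{PX26}
T. Pham and B. Xue, Sharp spherical extension theorem in \(\F_q^{2m}\) and applications, arXiv:2609.39876, 2026.

\bibitem{Z26}
T. Zhang, A Delsarte linear programming approach to the Erd\H{o}s--Falconer distance problem over finite fields, arXiv:2606.29965, 2026.

\end{thebibliography}

\end{document}
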